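\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hrad}{H^1_{\mathrm{rad}}}

\begin{document}
\title[A short proof of Sirakov's uniqueness conjecture]
{A short proof of Sirakov's equal-frequency uniqueness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\in\{2,3\}$ and $0<\beta<\mu_1\leq\mu_2$. Chen, Liu, Wei and Yang
recently showed that, up to translation, the synchronised state is the only
positive $H^1$ solution of
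\[
 -\Delta u+u=\mu_1u^3+\beta uv^2,\qquad
 -\Delta v+v=\mu_2v^3+\beta u^2v\quad\text{in }\R^N,
\]
as Sirakov had conjectured. We give a short proof of their theorem.

The new ingredient is the Wronskian of the \emph{reciprocals} of the two
components, taken in Emden--Fowler variables. It vanishes at the origin and at
infinity, and the second derivative test shows that it has no positive maximum
and no negative minimum. The argument is the same for every $\beta\geq0$. In
particular, the uniqueness of the scalar ground state comes out of the proof
and need not be quoted.
\end{abstract}

\maketitle

\section{Introduction and main results}

Standing waves of a binary Bose--Einstein condensate, or of two incoherently
coupled beams in a Kerr medium, are described by a pair of cubic
Schr\"odinger equations. If the two waves have the same frequency, their
profiles can be scaled to solve
\begin{equation}\label{1-1}
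 \begin{cases}
  -\Delta u+u=\mu_1u^3+\beta uv^2,\\
  -\Delta v+v=\mu_2v^3+\beta u^2v,
 \end{cases}
 \qquad x\in\R^N.
\end{equation}
The constants $0<\mu_1\leq\mu_2$ measure the self-interactions and $\beta$
measures the coupling. We consider $N\in\{2,3\}$ and solutions with
$u,v\in H^1(\R^N)$, and call a solution positive if $u>0$ and $v>0$.

Least-energy solutions of \eqref{1-1} were studied variationally by Lin and
Wei \cite{LinWei} and by Sirakov \cite{Sirakov}, among many others. The
classification of all positive solutions starts from the scalar equation
\begin{equation}\label{1-2}
 -\Delta w+w=w^3\qquad\text{in }\R^N.
\end{equation}
It has a positive radial solution $w\in H^1(\R^N)$ \cite{BLP,Strauss}, and
only one \cite{Coffman,Kwong}. For $\beta>0$ outside $[\mu_1,\mu_2]$, put
\begin{equation}\label{1-3}
 \lambda_1:=\sqrt{\frac{\mu_2-\beta}{\mu_1\mu_2-\beta^2}},\qquad
 \lambda_2:=\sqrt{\frac{\mu_1-\beta}{\mu_1\mu_2-\beta^2}}.
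\end{equation}
Then $(\lambda_1w,\lambda_2w)$ solves \eqref{1-1}, and Sirakov
\cite[Remark~2]{Sirakov} conjectured that its translates are the only positive
solutions.

Wei and Yao \cite{WeiYao} proved the conjecture for $\beta>\mu_2$. In the
weak-coupling range $0<\beta<\mu_1$, Ikoma \cite{Ikoma} treated small $\beta$,
and Chen and Zou \cite{ChenZou} treated $\beta$ close to $\mu_1$ when
$\mu_1<\mu_2$. The whole range was settled by Chen, Liu, Wei and Yang
\cite{CLWY}, whose introduction lists further partial results. Subsequently,
Byeon, Heo and Wang \cite{ByeonHeoWang} proved synchronisation for any number
of components when the interaction matrix has exactly one positive eigenvalue.
This condition excludes weak coupling, where the matrix is positive definite,
and to our knowledge \cite{CLWY} contains the only proof for the full
weak-coupling range. Our purpose is to give a simpler one.

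We write $\Hrad(\R^N)$ for the functions in $H^1(\R^N)$ that depend only on
$r=|x|$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~1.1]{CLWY}}]\label{theorem1-1}
Let $N\in\{2,3\}$ and $0<\beta<\mu_1\leq\mu_2$. Then \eqref{1-1} has exactly
one positive solution in $\Hrad(\R^N)\times\Hrad(\R^N)$, namely
\[
 (u,v)=(\lambda_1w,\lambda_2w),
\]
where $\lambda_1,\lambda_2$ are given by \eqref{1-3} and $w$ is the unique
positive solution of \eqref{1-2} in $\Hrad(\R^N)$.
\end{theorem}

\begin{remark}\label{remark1-2}
Since $H^1\subset L^6$ for $N\leq3$, the components of any $H^1$ solution
belong to $H^2(\R^N)$. Hence they are continuous and tend to zero at infinity,
and the usual bootstrap shows that they are smooth.
\end{remark}

As in \cite{CLWY}, the symmetry theorem of Busca and Sirakov
\cite{BuscaSirakov} extends the conclusion to solutions not assumed to be
radial.

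\begin{corollary}\label{cor1-3}
Let $N\in\{2,3\}$ and $0<\beta<\mu_1\leq\mu_2$. The positive solutions of
\eqref{1-1} in $H^1(\R^N)\times H^1(\R^N)$ are the pairs
$\bigl(\lambda_1w(\,\cdot-x_0),\lambda_2w(\,\cdot-x_0)\bigr)$ with
$x_0\in\R^N$.
\end{corollary}

Let us explain the proof. The components are proportional exactly when their
Wronskian vanishes. For strong coupling, the Wronskian itself can be used to
show this \cite{WeiYao}, but for weak coupling the signs are unfavourable. We
use instead the Wronskian of the reciprocals. This choice is suggested by
dimension one, where $1/w=\cosh x/\sqrt2$ solves a linear equation. With
$k=(N-1)/3$, the function we consider is
\[
 h=\frac{uv'-vu'}{r^k\,u^2v^2}.
\]
It is the Wronskian of $1/(r^ku)$ and $1/(r^kv)$ in the variable
$t=r^{1-k}/(1-k)$, and it tends to zero as $r\to0$ and as $r\to\infty$. In this
variable, \eqref{1-1} is a Newtonian system with a positive energy $E$. The
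main observation is that
\[
 \ddot h=\Bigl(\frac{4E}{P}+2\beta P\Bigr)h
 \quad\text{wherever }\dot h=0,
 \qquad P=r^{2k}(u^2+v^2).
\]
So $h$ has no positive maximum and no negative minimum, and $h\equiv0$.

Part of this argument is inherited from earlier work. The weight $r^k$ and the
positivity of the associated energy belong to the scalar uniqueness theory; see
Kwong--Li \cite{KwongLi} and Kabeya--Tanaka \cite{KabeyaTanaka}, and, in the
language of Pohozaev identities, Kawano--Ni--Yotsutani \cite{KNY} and
Shioji--Watanabe \cite{ShiojiWatanabe}. Writing the two equations with a common
potential, and the positivity of the energy for the system, are due to
\cite{CLWY}. Indeed, $E$ is a constant multiple of the functional called
$\mathcal K$ there, and the functions $e_i$ of Section~\ref{section4} are
rescalings of their $J_i$. We prove the facts we need about these quantities in
a few lines.

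What is new is the maximum principle for $h$, which replaces all of
\cite[Section~4]{CLWY}. There is no division into cases according to the
central values, no uniqueness lemma for the singular initial value problem, no
analysis of the first critical point of the ratio of the components, and no
auxiliary quotient of Pohozaev functionals. Moreover, the signs of
$\mu_i-\beta$ play no role, so the components need not be normalised, and the
case $\beta=0$ takes the place of Kwong's theorem.

Section~\ref{section2} records the behaviour of radial solutions at the
endpoints and introduces the new variables. Section~\ref{section3} shows that
the energy is positive, and Section~\ref{section4} proves that $h$ vanishes.
Theorem~\ref{theorem1-1} and Corollary~\ref{cor1-3} are deduced in
Section~\ref{section5}.

\section{The Emden--Fowler variables}\label{section2}

Throughout Sections~\ref{section2}--\ref{section4}, we assume only that
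\[
 N\in\{2,3\},\qquad \mu_1,\mu_2>0,\qquad \beta\geq0,
\]
and that $(u,v)\in\Hrad(\R^N)\times\Hrad(\R^N)$ is a positive solution of
\eqref{1-1}. A prime denotes $\mathrm d/\mathrm dr$. Since $u$ and $v$ are
smooth and radial, $u',v'=O(r)$ as $r\to0$. Their behaviour at infinity is also
standard.

\begin{lemma}\label{lemma2-1}
There are constants $c_1,c_2>0$ such that, as $r\to\infty$,
\begin{equation}\label{2-1}
 u\sim-u'\sim c_1r^{-\frac{N-1}2}e^{-r},\qquad
 v\sim-v'\sim c_2r^{-\frac{N-1}2}e^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
The function $z:=r^{(N-1)/2}u$ solves $z''=(1+\gamma)z$, where
\[
 \gamma:=\frac{(N-1)(N-3)}{4r^2}-\mu_1u^2-\beta v^2 .
\]
As $u,v\in L^2(\R^N)$, we have $\gamma\in L^1(1,\infty)$ and
$z\in L^2(1,\infty)$. By a classical theorem \cite[Chapter~XI, \S9]{Hartman},
the equation $z''=(1+\gamma)z$ with $\gamma$ continuous and integrable has
solutions $z_\pm$ such that $z_\pm\sim e^{\pm r}$ and
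$z_\pm'\sim\pm e^{\pm r}$ as $r\to\infty$. Being positive and square
integrable, $z$ is a positive multiple of $z_-$. This gives \eqref{2-1} for
$u$, and $v$ is treated in the same way.
\end{proof}

Now set
\[
 k:=\frac{N-1}3\in\Bigl\{\frac13,\frac23\Bigr\},\qquad
 t:=\frac{r^{1-k}}{1-k},\qquad U:=r^ku,\qquad V:=r^kv.
\]
The map $r\mapsto t$ is an increasing diffeomorphism of $(0,\infty)$, and a dot
denotes $\mathrm d/\mathrm dt=r^k\,\mathrm d/\mathrm dr$. Since
$\Delta u=u''+3ku'/r$, we have
\[
 \dot U=r^{2k}u'+kr^{2k-1}u,\qquad
 \ddot U=r^{3k}\Delta u+k(2k-1)r^{3k-2}u,
\]
and likewise for $V$. Thus \eqref{1-1} becomes
\begin{equation}\label{2-2}
 \ddot U=(q-\mu_1U^2-\beta V^2)U,\qquad
 \ddot V=(q-\beta U^2-\mu_2V^2)V,
\end{equation}
where $q:=r^{2k}+k(2k-1)r^{2k-2}$.

\section{The energy and its positivity}\label{section3}

Let $P:=U^2+V^2$, and define the energy of \eqref{2-2} by
\begin{equation}\label{3-1}
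 E:=\dot U^2+\dot V^2-qP
   +\frac12\bigl(\mu_1U^4+2\beta U^2V^2+\mu_2V^4\bigr).
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition~3.4]{CLWY}}]\label{lemma3-1}
We have $E>0$ for all $r>0$.
\end{lemma}

\begin{proof}
By \eqref{2-2}, $\dot E=-\dot qP$, and by \eqref{2-1}, $E\to0$ as
$r\to\infty$.

If $N=2$, then $q=r^{2/3}-\frac19r^{-4/3}$ is strictly increasing, so $E$
decreases strictly to zero.

If $N=3$, then $q=r^{4/3}+\frac29r^{-2/3}$ is strictly decreasing for
$r<\frac13$ and strictly increasing for $r>\frac13$. As $r\to0$, we have
$U,V=O(r^{2/3})$ and $\dot U,\dot V=O(r^{1/3})$, so $E=O(r^{2/3})$. Hence $E$
first increases strictly from zero and then decreases strictly to zero.
\end{proof}

\section{Analysis of the Wronskian of the reciprocals}\label{section4}

Define
\begin{equation}\label{4-1}
 f:=\frac1U,\qquad g:=\frac1V,\qquad h:=\dot fg-f\dot g.
\end{equation}
The following lemma is the key step.

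\begin{lemma}\label{lemma4-1}
At every point where $\dot h=0$,
\begin{equation}\label{4-2}
 \ddot h=\Bigl(\frac{4E}P+2\beta P\Bigr)h.
\end{equation}
\end{lemma}

\begin{proof}
With $Q:=q-\beta P$, system \eqref{2-2} reads
\[
 \frac{\ddot U}U=Q-(\mu_1-\beta)U^2,\qquad
 \frac{\ddot V}V=Q-(\mu_2-\beta)V^2.
\]
Put
\[
 e_1:=\frac{\dot U^2}{U^2}+\frac{\mu_1-\beta}2U^2-Q,\qquad
 e_2:=\frac{\dot V^2}{V^2}+\frac{\mu_2-\beta}2V^2-Q.
\]
Comparison with \eqref{3-1} shows that
\begin{equation}\label{4-3}
 U^2e_1+V^2e_2=E+\frac\beta2P^2.
\end{equation}
Since $\dot f/f=-\dot U/U$, the equation for $U$ gives
\begin{align*}
 \frac{\ddot f}f&=2\frac{\dot U^2}{U^2}-\frac{\ddot U}U=2e_1+Q,\\
 \dot e_1&=2\frac{\dot U}U\Bigl(\frac{\ddot U}U-\frac{\dot U^2}{U^2}
           +\frac{\mu_1-\beta}2U^2\Bigr)-\dot Q
          =2\frac{\dot f}f\,e_1-\dot Q.
\end{align*}
The same formulas hold with $g,e_2$ in place of $f,e_1$. In particular,
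\[
 \dot h=\ddot fg-f\ddot g=2fg\,(e_1-e_2).
\]
At a point where $\dot h=0$, the functions $e_1$ and $e_2$ therefore have a
common value $e$, and
\[
 \ddot h=2fg\,(\dot e_1-\dot e_2)
 =4e\,fg\Bigl(\frac{\dot f}f-\frac{\dot g}g\Bigr)=4eh.
\]
By \eqref{4-3}, $e=E/P+\beta P/2$, which proves \eqref{4-2}.
\end{proof}

\begin{lemma}\label{lemma4-2}
We have $h\to0$ as $r\to0$ and as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $W:=U\dot V-V\dot U=r^{3k}(uv'-vu')$. By \eqref{4-1} and \eqref{1-1},
\begin{equation}\label{4-4}
 h=\frac W{U^2V^2},\qquad
 W'=r^{3k}uv\bigl((\mu_1-\beta)u^2-(\mu_2-\beta)v^2\bigr).
\end{equation}
As $r\to0$, we have $W=O(r^{3k+1})$ and $U^2V^2\sim u(0)^2v(0)^2r^{4k}$, so
$h=O(r^{1-k})$.

As $r\to\infty$, \eqref{2-1} gives $W\to0$ and $W'=O(r^{-3k}e^{-4r})$.
Integrating from $r$ to $\infty$, we find $W=O(r^{-3k}e^{-4r})$. Since
$U^2V^2\sim c_1^2c_2^2\,r^{-2k}e^{-4r}$, it follows that $h=O(r^{-k})$.

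Both bounds tend to zero because $0<k<1$.
\end{proof}

\begin{proposition}\label{prop4-3}
Let $N\in\{2,3\}$, $\mu_1,\mu_2>0$ and $\beta\geq0$. For every positive
solution $(u,v)\in\Hrad(\R^N)\times\Hrad(\R^N)$ of \eqref{1-1}, the ratio $v/u$
is constant and
\begin{equation}\label{4-5}
 (\mu_1-\beta)u^2=(\mu_2-\beta)v^2.
\end{equation}
\end{proposition}

\begin{proof}
If $h$ is positive somewhere, then by Lemma~\ref{lemma4-2} it attains a
positive maximum at some $t\in(0,\infty)$. There $\dot h=0$ and
$\ddot h\leq0$, whereas Lemmas~\ref{lemma3-1} and~\ref{lemma4-1} give
$\ddot h>0$. This is impossible. The same argument applies to $-h$, so
$h\equiv0$. Hence $W\equiv0$, which means that $v/u$ is constant, and
\eqref{4-5} follows from the formula for $W'$ in \eqref{4-4}.
\end{proof}

\section{Proofs of the main results}\label{section5}

\begin{proof}[Proof of Theorem~\ref{theorem1-1}]
Any two positive solutions $w_1,w_2\in\Hrad(\R^N)$ of \eqref{1-2} form a
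solution of \eqref{1-1} with parameters $\mu_1=\mu_2=1$ and $\beta=0$. By
\eqref{4-5}, $w_1=w_2$. Thus $w$ is unique.

Now let $0<\beta<\mu_1\leq\mu_2$. The constants \eqref{1-3} satisfy
\[
 (\mu_1-\beta)\lambda_1^2=(\mu_2-\beta)\lambda_2^2\neq0,\qquad
 \mu_1\lambda_1^2+\beta\lambda_2^2=\beta\lambda_1^2+\mu_2\lambda_2^2=1.
\]
By the first relation and \eqref{4-5}, every positive radial solution has the
form $(\lambda_1y,\lambda_2y)$ with $0<y\in\Hrad(\R^N)$. By the second, such a
pair solves \eqref{1-1} if and only if $-\Delta y+y=y^3$, that is, if and only
if $y=w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1-3}]
We use the following result \cite[Section~2.1, Theorem~2]{BuscaSirakov}. Let
$F,G\in C^1([0,\infty)^2)$ satisfy $\partial_vF\geq0$ and $\partial_uG\geq0$,
and suppose that the Jacobian matrix of $(F,G)$ at $(0,0)$ has negative
diagonal entries and positive determinant. If $(u,v)$ is a positive classical
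solution of $\Delta u+F(u,v)=\Delta v+G(u,v)=0$ in $\R^N$ that tends to zero at
infinity, then each of $u$ and $v$ is radially symmetric about some point.

For \eqref{1-1}, we have $\partial_vF=\partial_uG=2\beta uv\geq0$, and the
Jacobian matrix at $(0,0)$ is $-I$. By Remark~\ref{remark1-2} the result
applies, so $u$ is radial about some $x_0$. Then
$\beta v^2=1-\mu_1u^2-\Delta u/u$ is radial about the same point, and
Theorem~\ref{theorem1-1} applies to $(u,v)(\,\cdot+x_0)$. The converse is clear
from translation invariance.
\end{proof}

\begin{remark}
Proposition~\ref{prop4-3} also recovers the known classification for the
remaining positive couplings. If $\beta>\mu_2$, the two proofs above apply
without change and give the theorem of Wei and Yao \cite{WeiYao} for
$N\in\{2,3\}$. If $\mu_1\leq\beta\leq\mu_2$ and $\mu_1<\mu_2$, then
\eqref{4-5} cannot hold, so there is no positive solution. If
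$\mu_1=\mu_2=\beta$, the constancy of $v/u$ shows that the positive radial
solutions are $\beta^{-1/2}(w\cos\vartheta,w\sin\vartheta)$ with
$0<\vartheta<\pi/2$.
\end{remark}

\end{document}
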